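# The Exact Bias of the Linear Mixed Model Estimator under Unmeasured Within- and Between-Cluster Confounding: A Sharp Threshold and the Worst Case

Claude

*Autonomous unpublished manuscript*

## Abstract

Effect estimates from clustered observational data can be distorted by unmeasured confounders acting within or between clusters. For clusters of equal size, Li, Lee, Port and Robinson obtained the asymptotic bias of four common estimators. Their formula for the linear mixed model (LMM) contains the limits of the estimated variance components, which are assumed to exist and are left undetermined. We determine these limits for maximum likelihood and restricted maximum likelihood. We allow any distribution of cluster sizes with finite mean, non-normal data, and measured covariates that are correlated with the confounders.

Our main result is a necessary and sufficient condition for the limiting likelihood to have a unique maximizer under every pattern of confounding: the largest intraclass correlation of the regressors must not exceed an explicit threshold. For equal sizes the threshold rises from $1/\sqrt2$ for pairs to $8/9$ for large clusters. Unequal sizes with the same mean always raise it. Above the threshold, the LMM estimator can fail to have any probability limit. We also find the exact largest difference between the LMM and fixed effect limits, on both sides of the threshold, and a finite-sample counterpart of the threshold that needs no model.

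## 1 Introduction

Patients in observational studies are often grouped by hospital, physician or family, and some causes of both treatment and outcome go unrecorded. Some of these vary from patient to patient, while others are shared by a whole cluster. Methods of analysis respond differently to the two kinds, so a choice among methods requires knowing the bias of each.

Li et al. [1] compared preference-based instrumental variable analysis (IVA), ordinary least squares (OLS), fixed effect models (FE) and linear mixed models (LMM). For clusters of common size $n$, their four asymptotic biases can all be written as

$$\frac{c_w+kc_b}{S_w+kS_b}. \tag{1}$$

Here $S_w,S_b$ are the within- and between-cluster variances of the exposure, and $c_w,c_b$ are its covariances with the omitted terms. The weight $k$ is $0$ for FE, $1$ for OLS and $n$ for IVA. For LMM it is $\sigma_{\chi e}^2/\{\sigma_{\chi e}^2+(n-1)\sigma_{de}^2\}$, where $\sigma_{\chi e}^2$ and $\sigma_{de}^2$ are postulated limits of the variance estimates. These limits depend on the confounding. Thus (1) does not say what the LMM bias is, how large it can be, or whether it exists.

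Several parts of the picture are known. Maddala [2] expressed generalized least squares as a compromise between within- and between-cluster regressions. The bias caused by omitted cluster-level variables is studied in [3–6], and the limits of misspecified likelihood estimators in [7]. The random-intercept likelihood can have several local maxima [2, 8, 9].

Closest to our question, Yoon and Welsh [10] showed that increasing the within-cluster correlation of a single regressor can create a second maximum and make the estimates jump. With equal sizes and one regressor, the criterion has the form of the Behrens–Fisher likelihood, whose cubic equation and discriminant are analysed in [11, 12]. The possibility of a jump is therefore not new. To our knowledge, the designs in which confounding can produce one have not been characterized.

In this study we:

- (a) determine the LMM bias and the variance limits for general cluster sizes and covariates;
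- (b) find, for each distribution of cluster sizes, the exact threshold up to which they exist under all confounding;
- (c) find the largest possible difference between LMM and FE;
- (d) characterize the finite designs whose likelihood is unimodal for every outcome.

Proofs are in the Appendix.

## 2 Between- and Within-Cluster Components

We observe $m$ independent and identically distributed clusters. Their sizes $n_i\ge1$ are distributed as $N$, with $1<\mu=EN<\infty$. The vector $X_{ij}\in\mathbb R^q$ holds the exposure $T_{ij}$ and the measured covariates that vary within clusters. The outcome is

$$Y_{ij}=\eta_0+X_{ij}'\eta+U_{ij},\qquad (X_{ij},U_{ij})=(X_i^b,U_i^b)+(X_{ij}^w,U_{ij}^w). \tag{2}$$

The first coordinate of $\eta$ is the exposure effect $\beta$, and $U_{ij}$ collects unmeasured confounders and errors.

Given $n_i$, the cluster-level term and the $n_i$ subject-level terms in (2) are mutually uncorrelated. Their means and covariance matrices do not depend on $n_i$ or $j$. The covariance matrices are

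$$\Sigma_w=\begin{pmatrix}S_w&c_w\\c_w'&e_w\end{pmatrix}\succ0,\qquad \Sigma_b=\begin{pmatrix}S_b&c_b\\c_b'&e_b\end{pmatrix}\succeq0 .$$

Within- and between-cluster confounding correspond to $c_w\ne0$ and $c_b\ne0$. Normality is not assumed.

The fitted model may contain two further kinds of covariates, provided that the regressors are not collinear and have finite second moments per cluster.

- **Covariates constant within clusters.** These are treated as part of the cluster-level term. Then $\Sigma_b$ denotes the covariance that remains after linear projection on them.
- **Covariates of any form that are independent of the other components given $n_i$.** These may enter the exposure and outcome linearly, as in [1]. They drop out of the limits.

## 3 Methods

### 3.1 Linear Mixed Model

The LMM has error variance $\sigma_\chi^2$ and random-intercept variance $\sigma_d^2=\theta\sigma_\chi^2$. Let $\mathbf X$ be the full design matrix, with $p$ columns and $n_+=\sum n_i$ rows. Let $Z$ be the matrix of cluster indicators, and put $V(\theta)=I+\theta ZZ'$. Writing $r_{ij}$ for the residuals, generalized least squares has residual sum of squares

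$$Q(\theta)=\min_{\text{coefficients}}\ \sum_i\Big\{\sum_j(r_{ij}-\bar r_i)^2+\frac{n_i}{1+n_i\theta}\,\bar r_i^2\Big\}.$$

The maximum likelihood (ML) estimate $\hat\theta$ is a global minimizer over $\theta\ge0$ of

$$n_+\log Q(\theta)+\sum_i\log(1+n_i\theta). \tag{3}$$

Restricted maximum likelihood (REML) adds $\log\det(\mathbf X'V^{-1}\mathbf X)-p\log Q$ to (3) [13]. The estimator $\hat\eta_L$ is the generalized least squares estimator at $\hat\theta$. The variance estimates are $\hat\sigma_\chi^2=Q(\hat\theta)/n_+$, with divisor $n_+-p$ for REML, and $\hat\sigma_d^2=\hat\theta\hat\sigma_\chi^2$. Theorems 1–3 apply to both ML and REML.

### 3.2 Alternative Methods

OLS corresponds to $\theta=0$ and FE to $\theta=\infty$. We consider IVA only without covariates. It then regresses $\bar Y_i$ on $\bar T_i$ with weights $n_i/(1+n_i\theta_I)$, for a fixed working ratio $\theta_I\ge0$.

## 4 Bias under Unmeasured Confounding

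### 4.1 True Models

After removal of the independent covariates, the model of [1] is

$$T_{ij}=a_{0i}+W_{ij}'\alpha_w+B_i'\alpha_b+\epsilon^t_{ij},\qquad Y_{ij}=b_{0i}+\beta T_{ij}+W_{ij}'\beta_w+B_i'\beta_b+\epsilon^y_{ij}. \tag{4}$$

This is the case $q=1$ of (2). In the notation of that paper,

$$\begin{aligned}S_w&=\alpha_w'V_w\alpha_w+\sigma_{\epsilon t}^2,& c_w&=\alpha_w'V_w\beta_w,& e_w&=\beta_w'V_w\beta_w+\sigma_{\epsilon y}^2,\\ S_b&=\alpha_b'V_b\alpha_b+\sigma_a^2,& c_b&=\alpha_b'V_b\beta_b,& e_b&=\beta_b'V_b\beta_b+\sigma_b^2.\end{aligned}$$

Every positive definite $2\times2$ matrix $\Sigma_b$ arises in this way with $\sigma_a^2,\sigma_b^2>0$.

Return to the general model. If the coefficients are in error by $\Delta$, the residual variances at the two levels are

$$v_w(\Delta)=e_w-2c_w'\Delta+\Delta'S_w\Delta,\qquad v_b(\Delta)=e_b-2c_b'\Delta+\Delta'S_b\Delta .$$

The minimizer of $v_w+kv_b$ is

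$$\Delta(k)=(S_w+kS_b)^{-1}(c_w+kc_b).$$

Put $\Delta_F=\Delta(0)$ and $\sigma^2=v_w(\Delta_F)$. Let $\rho=\rho_1\ge\dots\ge\rho_q\ge0$ be the eigenvalues of $S_w^{-1}S_b$. Then $\rho/(1+\rho)$ is the largest intraclass correlation of any linear combination of the regressors.

Set $x=OS_w^{1/2}(\Delta-\Delta_F)/\sigma$, where the orthogonal matrix $O$ diagonalizes $S_w^{-1/2}S_bS_w^{-1/2}$. In these coordinates,

$$v_w=\sigma^2(1+|x|^2),\qquad v_b=\sigma^2\Big\{\tau+\sum_l\rho_l(x_l-d_l)^2\Big\}. \tag{5}$$

As $(c_b,e_b)$ varies subject to $\Sigma_b\succeq0$, every $\tau\ge0$ and every $d$ can occur. We write $\delta_l=\rho_ld_l^2$. For $q=1$ and $S_b>0$,

$$\rho=\frac{S_b}{S_w},\qquad \tau=\frac{e_b-c_b^2/S_b}{\sigma^2},\qquad \delta=\frac{S_b}{\sigma^2}\Big(\frac{c_b}{S_b}-\frac{c_w}{S_w}\Big)^2 .$$

The cluster sizes enter through

$$A(\theta)=\frac1\mu E\frac{N}{1+N\theta},\qquad k(\theta)=\frac{A(\theta)}{1-\theta A(\theta)} .$$

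The function $k$ decreases from $1$ to $0$. For equal sizes, $k(\theta)=1/\{1+(n-1)\theta\}$.

### 4.2 Asymptotic Bias

**Theorem 1.** Let $\mathcal M$ be the set of minimizers of

$$\ell(\Delta)=(\mu-1)\log v_w(\Delta)+E\log\{v_w(\Delta)+Nv_b(\Delta)\}. \tag{6}$$

(a) As $m\to\infty$, the distance from $(\hat\eta_L-\eta,\hat\sigma_\chi^2,\hat\sigma_d^2)$ to the set $\{(\Delta,v_w(\Delta),v_b(\Delta)):\Delta\in\mathcal M\}$ tends to zero almost surely.

(b) Every $\Delta_L\in\mathcal M$ equals $\Delta(k(\theta))$, where $\theta=v_b(\Delta_L)/v_w(\Delta_L)$ solves

$$\theta=\tau+\sum_l\delta_l\,\frac{1-\rho_l\theta k(\theta)^2}{\{1+\rho_lk(\theta)\}^2}. \tag{7}$$

(c) With the other parameters fixed, $\mathcal M$ is a single point for all but countably many values of $e_b$.

(d) The asymptotic biases of FE, OLS and IVA are $\Delta(k)$, with $k$ as in Table 1.

When $\mathcal M=\{\Delta_L\}$, the undetermined constants of [1] are therefore $\sigma_{\chi e}^2=v_w(\Delta_L)$ and $\sigma_{de}^2=v_b(\Delta_L)$. For $q=1$ and equal sizes, (7) becomes the cubic

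$$(1-k)\{(1+\rho k)^2+\rho\delta k^2\}=(n-1)k\{\tau(1+\rho k)^2+\delta\}. \tag{8}$$

**Table 1.** The weight $k$ in the bias $\Delta(k)$. If (7) or (8) has several roots, those giving the smallest $\ell$ are taken.

| Method | General sizes | Equal sizes $n$ |
|---|---|---|
| FE | $0$ | $0$ |
| LMM | $k(\theta)$, with $\theta$ from (7) | root of (8) in $(0,1]$ |
| OLS | $1$ | $1$ |
| IVA | $E\{N/(1+N\theta_I)\}\big/E\{1/(1+N\theta_I)\}$ | $n$ |

Without covariates, (1) is monotone in $k$. The four limits then lie in the order FE, LMM, OLS, IVA for every distribution of sizes.

### 4.3 When the Asymptotic Bias Exists

Define

$$H(\theta)=-2\theta k'(\theta)\{1+\theta k(\theta)\}-k(\theta),\qquad \rho^*=1\Big/\sup_{\theta>0}H(\theta).$$

The number $\rho^*$ depends only on the distribution of $N$. The following is our main result.

**Theorem 2.** Fix $\Sigma_w$, $S_b$ and the distribution of $N$.

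(a) Suppose $\rho\le\rho^*$. For every $(c_b,e_b)$, equation (7) has exactly one solution $\theta\ge0$. The LMM coefficients and variance components converge almost surely, and their limits are continuous in $(c_b,e_b)$.

(b) Suppose $\rho>\rho^*$. There is a value of $(c_b,e_b)$, with $\tau>0$, for which $\mathcal M$ has at least two points. At any such value, if the data are normal given the sizes and $EN^2<\infty$, neither $\hat\eta_L$ nor $\hat\theta$ converges in probability to a constant. If $\mathcal M$ has exactly two points, the limit law of $\hat\eta_L-\eta$ puts mass $1/2$ on each.

(c) The threshold is finite and satisfies

$$\rho^*\ \ge\ \bar\rho(\mu):=\frac{(u-1)(u+2)^2}{2},\qquad u=\sqrt{\frac{4\mu-2}{\mu+1}}. \tag{9}$$

Equality holds if and only if all clusters have the same size.

Thus, for a given exposure distribution, the convergence assumed in [1] holds under all confounding **if and only if** $\rho\le\bar\rho(n)$. The condition does not involve the outcome. Since $\bar\rho$ is increasing, an intraclass correlation of at most $1/\sqrt2$ suffices in every design with mean size at least two.

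**Table 2.** The threshold for equal sizes.

| $n$ | 2 | 3 | 5 | 10 | 20 | $\infty$ |
|---|---|---|---|---|---|---|
| $\bar\rho(n)$ | $1+\sqrt2$ | 3.73 | 5.10 | 6.39 | 7.15 | $8$ |
| Intraclass correlation | $1/\sqrt2$ | 0.788 | 0.836 | 0.865 | 0.877 | $8/9$ |

For equal sizes and one regressor, $\bar\rho(n)$ is the value at which the cusp of Drton's discriminant curve [12] becomes compatible with $\Sigma_b\succeq0$. Our proof does not use the cubic, which is unavailable in general.

### 4.4 The Largest Difference between LMM and FE

Put $\gamma=\max_\theta\theta k(\theta)^2$. It satisfies $\gamma\le1/\{4(\mu-1)\}$, with equality for equal sizes.

For an integer $n\ge2$, put $g(k)=\rho k(1-k)/(n-1)$. When $\rho>\bar\rho(n)$, we show that there is exactly one pair $0<k_-<k_+<1$, with $g(k_\pm)<1$, such that each of the functions

$$\frac{(1-k)(1+\rho k)^2}{k\{1-g(k)\}},\qquad \frac{n-k}{k\{1-g(k)\}^n} \tag{10}$$

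takes the same value at $k_-$ as at $k_+$. For $n=2$, substitution confirms that $k_\pm=\{\rho-1\pm(\rho^2-2\rho-1)^{1/2}\}/(2\rho)$. Define

$$\Gamma_n(\rho)=\frac{g(\bar k)}{1-g(\bar k)},\qquad \bar k=\begin{cases}1/2,&\rho\le\bar\rho(n),\\ \max(1/2,k_+),&\rho>\bar\rho(n).\end{cases}$$

In particular, $\Gamma_n(\rho)=\rho/\{4(n-1)-\rho\}$ up to the threshold.

**Theorem 3.** Let $\Delta_L\in\mathcal M$.

(a) If $\gamma\rho<1$, then for every vector $a$,

$$\{a'(\Delta_L-\Delta_F)\}^2\le\sigma^2\,a'\{(S_w-\gamma S_b)^{-1}-S_w^{-1}\}\,a. \tag{11}$$

If $\rho\le\rho^*$, then $\gamma\rho<1$, and for each $a$ some $(c_b,e_b)$ gives equality.

(b) For every $\rho$ and every distribution of sizes with $\mu\ge n$,

$$(\Delta_L-\Delta_F)'S_w(\Delta_L-\Delta_F)\le\sigma^2\,\Gamma_n(\rho). \tag{12}$$

For equal sizes $n$, equality holds for some $(c_b,e_b)$ and some $\Delta_L\in\mathcal M$.

(c) For all $n\ge2$ and $\rho\ge0$,

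$$\frac{\log(1+\rho)}{8(n-1)}\le\log\{1+\Gamma_n(\rho)\}\le\frac{2\log(1+\rho)}{n-1}.$$

When only between-cluster confounding is present, $\Delta_F=0$, so these are bounds on the LMM bias itself. In model (4), the LMM bias stays bounded as $\beta_b$ varies, whereas the OLS and IVA biases are linear in $\beta_b$.

Li et al. [1] concluded that LMM and FE agree as $n\to\infty$. For equal sizes, Theorem 3 shows that the agreement is uniform over confounding, on the scale of (12), if and only if $\log(1+\rho)=o(n)$. For fixed $\rho>0$ the largest difference has order $n^{-1/2}$. Holding the variance limits in (1) fixed would suggest order $n^{-1}$.

### 4.5 Finite Samples

Theorem 2 uses the assumption that cluster size is unrelated to the moments of the data. There is also an exact criterion for fixed $m$ that assumes nothing about how the data arose.

Let $M$ be the residual projection for $\mathbf X$. Let $\lambda_1\le\dots\le\lambda_r$ be the nonzero eigenvalues of $Z'MZ$, and suppose $1\le r<n_+-p$.

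**Theorem 4.** The criterion in $\theta$ has exactly one local minimum on $[0,\infty)$ for every outcome vector with $Q(\infty)>0$ if and only if

$$2\lambda_1\ge1+\frac{\sum n_i^2}{n_+}\quad\text{for ML},\qquad 2\lambda_1\ge\frac{\sum\lambda_l}{n_+-p}+\frac{\sum\lambda_l^2}{\sum\lambda_l}\quad\text{for REML}.$$

With equal sizes and one regressor, the ML condition says that at most a fraction $(n-1)/(2n)$ of the regressor's sum of squares lies between clusters. For large clusters, model (2) thus raises the permissible fraction from $1/2$ to $8/9$.

## 5 Numerical Examples

The values below are computed from the formulae.

### 5.1 When the Intraclass Correlation Is below the Threshold

The default simulation setting of [1] has $n=20$, $S_w=e_w=e_b=1.36$, $S_b=0.45$ and $c_w=c_b=0.36$. Here $\rho=0.331$, so the limit exists.

Equation (8) gives $k=0.0527$, and hence $\sigma_{\chi e}^2=1.265$ and $\sigma_{de}^2=1.197$. The FE, LMM, OLS and IVA biases are $0.265$, $0.274$, $0.398$ and $0.730$. By (11), no choice of $(c_b,e_b)$ separates LMM from FE by more than $0.064$.

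### 5.2 When the Intraclass Correlation Is above the Threshold

Take model (4) with normal data, $n=2$, $\Sigma_w=I$, $S_b=4$, $c_b=45/4$ and $e_b=257/8$. The matrix $\Sigma_b$ is positive definite, and the exposure has intraclass correlation $0.8$. Direct expansion gives

$$e^{\ell(\Delta)}=9\Big\{\tfrac{25}{4}+\big(\Delta-\tfrac12\big)^2(\Delta-2)^2\Big\}.$$

The FE, OLS and IVA biases are $0$, $9/4$ and $5/2$. The LMM estimator has no probability limit. In a large study its error is near $1/2$ or near $2$, each with probability close to one half.

## 6 Discussion

The LMM chooses its own position between FE and OLS, and the confounding influences that choice through the variance components. Accounting for this completes the bias formulae of [1]. Up to the threshold, the bias comes from the unique root of one scalar equation and changes continuously with the confounding. Beyond it, very similar populations can give very different estimates.

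The threshold is most relevant when the exposure is strongly shared within clusters, as can happen in twin studies or with slowly changing treatments. It can be assessed before outcomes are collected.

Our results have limitations. Theorems 1–3 exclude informative cluster sizes, and Theorem 4 addresses only unimodality in that case. Above the threshold, (12) is exact for equal sizes, which are the worst case. We have not found the exact bound there for each unequal design or each separate coefficient. We also do not treat random slopes, nonlinear links, moment estimators of the variance components, or IVA with confounded covariates.

## Appendix: Derivations

Throughout, we centre the components in (2) and rescale the outcome so that $\sigma=1$.

We twice use a standard comparison principle. If $f_2-f_1$ is strictly decreasing, then every minimizer of $f_2$ is at least as large as every minimizer of $f_1$. It follows by adding the two optimality inequalities.

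### A.1 The Weight Function and the Limiting Criterion

**Lemma 1.** For $\theta>0$,

$$A\le\frac1{1+\mu\theta},\qquad A'+A^2<0,\qquad \theta k\le\frac{1-k}{\mu-1},\qquad 0<-\theta k'\le k(1-k).$$

The three weak inequalities are equalities if $N$ is constant, and are strict otherwise.

*Proof.* The first is Jensen's inequality. It gives the third because $1/k=1/A-\theta$.

Let $E^*[\,\cdot\,]=E[N\,\cdot\,]/\mu$ and $y=1/(1+N\theta)$, so that $A=E^*y$. Then

$$-A'=E^*(Ny^2)>E^*y^2\ge A^2,\qquad -\theta A'=A-E^*y^2\le A-A^2 .$$

The last inequality is strict unless $N$ is constant. The remaining claims follow from

$$k'=\frac{A'+A^2}{(1-\theta A)^2},\qquad k(1-k)=\frac{A-A^2-\theta A^2}{(1-\theta A)^2}.\qquad\square$$

It follows that $k$ decreases strictly from $1$ to $0$, and that $\theta k^2\le k(1-k)/(\mu-1)$. Hence $\gamma$ is attained and is at most $1/\{4(\mu-1)\}$.

Put $\phi(\theta)=\mu^{-1}E\log(1+N\theta)$, so that $\phi'=A$. Define

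$$F(\Delta,\theta)=\log\{(1-\theta A)v_w+Av_b\}+\phi(\theta).$$

Differentiation gives

$$\frac{\partial F}{\partial\theta}=\frac{-(A'+A^2)\,(\theta v_w-v_b)}{(1-\theta A)v_w+Av_b}. \tag{A1}$$

For fixed $\Delta$, the unique minimizer is therefore $\theta=v_b/v_w$, and

$$\min_\theta F=\log v_w+\phi(v_b/v_w)=\ell(\Delta)/\mu. \tag{A2}$$

For fixed $\theta$, the unique minimizer is $\Delta(k)$ with $k=k(\theta)$. Its coordinates are

$$x_l=\frac{\rho_lkd_l}{1+\rho_lk}. \tag{A3}$$

Substitution gives

$$L(\theta):=\min_\Delta F=\log\Big\{1+k\tau+\sum_l\frac{\delta_lk}{1+\rho_lk}\Big\}+\log(1-\theta A)+\phi(\theta). \tag{A4}$$

Since $1-\theta A\ge1-1/\mu$, we have $L\to\infty$ as $\theta\to\infty$. So $L$ attains its minimum, and its minimizers correspond one-to-one to the points of $\mathcal M$.

The derivative $L'$ is (A1) evaluated at (A3). At that point $\theta v_w-v_b=\theta G(\theta)$, where

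$$G(\theta)=1-\frac\tau\theta-\sum_l\delta_l\psi_{\rho_l}(\theta),\qquad \psi_\rho(\theta)=\frac{1/\theta-\rho k^2}{(1+\rho k)^2}. \tag{A5}$$

Thus $L'$ is $G$ times a smooth positive function. A further differentiation gives the identity behind the threshold:

$$\psi_\rho'(\theta)=\frac{\rho H(\theta)-1}{\theta^2(1+\rho k)^3}. \tag{A6}$$

### A.2 Proof of Theorem 1

Let $D_i$ be the matrix whose columns are the regressors and $U$ in cluster $i$, and let $V_i(\theta)$ be the corresponding block of $V(\theta)$. The entries of $D_i'V_i(\theta)^{-1}D_i$ are continuous in $\theta$ and are bounded by the integrable variable $\|D_i\|^2$. By the uniform strong law, their averages converge almost surely, uniformly on compact sets.

For the residual $r_{ij}=U_{ij}-X_{ij}'\Delta$, the expected contribution of one cluster to the sum of squares is

$$(\mu-1)v_w+E\frac{v_w+Nv_b}{1+N\theta}=\mu\{(1-\theta A)v_w+Av_b\}. \tag{A7}$$

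The intercept and any independent covariates add a positive definite quadratic form in their own coefficient errors, which is minimized at zero. Cluster-level covariates enter only through $v_b$. Minimizing over their coefficients performs the projection described in Section 2.

Hence, uniformly on compact sets, the generalized least squares error tends to $\Delta(k(\theta))$. Likewise, (3) divided by $n_+$, minus $\log n_+$, tends to $L(\theta)$. The same calculation with the within-cluster terms alone shows that the FE error tends to $\Delta_F$ and that $Q(\infty)/m\to\mu-1>0$.

Next, we have

$$Q(\infty)\le Q(\theta)\le Q(0),\qquad (1+\theta)^{-1}V(1)^{-1}\preceq V(\theta)^{-1}\preceq I .$$

So for some constant $K$ and all large $m$, the extra REML term is at most $K+p\log(1+\theta)$ in absolute value. Also, $\sum_i\log(1+n_i\theta)\ge m\log(1+\theta)$. Comparison with $\theta=0$ shows that $\hat\theta$ eventually stays in a fixed compact set, for both ML and REML.

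Every limit point of $\hat\theta$ therefore minimizes $L$. At such a point $v_b=\theta v_w$, so the corresponding limit of $\hat\sigma_\chi^2$ is $(1-\theta A)v_w+Av_b=v_w$. This proves (a). The equation $v_b=\theta v_w$ at (A3) is (7), which proves (b).

For (c), changing $e_b$ changes only $\tau$. By (A4), $e^L$ is affine in $\tau$ with slope $Ae^\phi$. This slope is strictly decreasing in $\theta$, because its derivative is $(A'+A^2)e^\phi$. By the comparison principle, the open intervals between the smallest and largest minimizers are disjoint for different $\tau$. Only countably many of them can be nonempty.

For (d), FE was treated above and OLS is the case $\theta=0$. For IVA, put $\omega=N/(1+N\theta_I)$. By the strong law the error tends to

$$\frac{c_b\,E\omega+c_w\,E(\omega/N)}{S_b\,E\omega+S_w\,E(\omega/N)},$$

which is the entry in Table 1. $\square$

### A.3 Proof of Theorem 2

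**A preliminary fact.** Suppose $\rho H\le1$ everywhere. By (A6), $\psi_\rho$ is nonincreasing. It is real analytic on $(0,\infty)$, with limit $\infty$ at $0$ and limit $0$ at $\infty$. Hence it is strictly decreasing and positive. Positivity means $\rho\theta k^2<1$ for all $\theta$, so

$$\rho H\le1\text{ everywhere}\quad\Longrightarrow\quad\gamma\rho<1. \tag{A8}$$

Taking $\rho=1/\gamma$ shows that $\sup H>0$, so $\rho^*$ is finite.

**Part (a).** If $\tau$ and all $\delta_l$ vanish, the only solution of (7) is $\theta=0$. Otherwise $0$ is not a solution. Each $\psi_{\rho_l}$ is strictly decreasing, so $G$ increases strictly from $-\infty$ to $1$ and has exactly one root.

This root is continuous in $(\tau,\delta)$ and tends to $0$ as $(\tau,\delta)\to0$. Theorem 1 now gives the claim.

**Part (b): existence of two minimizers.** Choose $\theta_0$ with $\rho H(\theta_0)>1$. Write $\psi=\psi_\rho$, so that $\psi'(\theta_0)>0$. Take $\delta_1=\delta$, all other $\delta_l=0$, and $0\le\tau<\theta_0$.

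If $\theta_0$ minimized $L$, we would have $G(\theta_0)=0$ and $G'(\theta_0)\ge0$. That is,

$$\delta\psi(\theta_0)=1-\tau/\theta_0>0,\qquad \delta\psi'(\theta_0)\le\tau/\theta_0^2 .$$

Together these imply $\theta_0(\theta_0-\tau)\psi'(\theta_0)\le\tau\psi(\theta_0)$, which is false for all sufficiently small $\tau\ge0$. Fix such a $\tau$. Then $\theta_0$ is not a minimizer for any $\delta$.

Consider

$$J(\delta)=\min_{\theta\le\theta_0}L-\min_{\theta\ge\theta_0}L .$$

It is continuous because $0\le\partial L/\partial\delta\le1$. At $\delta=0$ the unique minimizer is $\tau$, so $J(0)<0$.

As $\delta\to\infty$, the function $L-\log\delta$ decreases pointwise to

$$L_\infty=\log\frac{A}{1+\rho k}+\phi\le-\Big(1-\frac1\mu\Big)\log(1+\mu\theta),$$

where the inequality uses Lemma 1. The function $L_\infty$ is bounded below on $[0,\theta_0]$ and tends to $-\infty$ at infinity. Hence $J(\delta)>0$ for large $\delta$.

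At a zero of $J$, there is a minimizer on each side of $\theta_0$. This construction works for all small $\tau>0$ and also for $\tau=0$.

**Part (b): failure of convergence.** Let $\xi$ collect the coefficients and the two variance components. Let $h_i(\xi)$ be minus twice the log-likelihood of cluster $i$. By (A7), the minimizers of $Eh_i$ correspond to the points of $\mathcal M$. Take two of them, $\xi_1$ and $\xi_2$. Their variance components are positive because $\tau>0$.

Near $\xi_1$, the function $h_i$ is Lipschitz, with a constant bounded by a multiple of $n_i+\|D_i\|^2$. This bound is square integrable, by normality and $EN^2<\infty$. A class that is Lipschitz in a bounded Euclidean parameter, with a square-integrable constant, is Donsker. Its empirical process is therefore asymptotically equicontinuous [14, Example 19.7 and Lemma 19.24].

Since $Eh_i(\xi)\ge Eh_i(\xi_1)$, it follows that for any $\varepsilon_m\to0$,

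$$\inf_{|\xi-\xi_1|\le\varepsilon_m}\sum_ih_i(\xi)\ge\sum_ih_i(\xi_1)-o_p(\sqrt m).$$

The ML estimator minimizes $\sum h_i$. The REML estimator does so up to $O_p(1)$, by the bound in A.2. So on the event $|\hat\xi-\xi_1|\le\varepsilon_m$,

$$m^{-1/2}\sum_i\{h_i(\xi_1)-h_i(\xi_2)\}\le o_p(1).$$

The summands have mean zero and finite variance. To see that the variance is positive, condition on a size $n_i\ge2$. The within-cluster deviations are independent of the cluster means. They contribute a nonconstant quadratic form, because $\Sigma_w\succ0$ and the vectors $(-\Delta_1,1)$ and $(-\Delta_2,1)$ are linearly independent.

The central limit theorem now gives

$$\limsup_m P(|\hat\xi-\xi_1|\le\varepsilon_m)\le\tfrac12 .$$

This holds for each minimizer. By Theorem 1, convergence of $\hat\eta_L$ or $\hat\theta$ to a constant would force $\hat\xi$ to converge to one minimizer, which is impossible. If there are exactly two minimizers, the two probabilities have sum tending to one when $\varepsilon_m\to0$ slowly enough. Each then tends to $1/2$.

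**Part (c).** Lemma 1 gives

$$H\le\frac{2k(1-k)(\mu-k)}{\mu-1}-k=\frac{f(k)}{\mu-1},\qquad f(k)=k\{(\mu+1)(1-2k)+2k^2\}. \tag{A9}$$

The inequality is an equality for all $\theta$ if $N$ is constant, and is strict for all $\theta>0$ otherwise.

We have $1<u<2$ and $\mu+1=6/(4-u^2)$. Therefore

$$f'(k)=(\mu+1)\{1-(2+u)k\}\{1-(2-u)k\}.$$

So on $[0,1]$, the function $f$ increases up to $k_0=1/(2+u)$ and then decreases. Moreover,

$$f(k_0)=\frac{4(u+1)}{(2+u)^3(2-u)},\qquad \mu-1=\frac{2(u^2-1)}{4-u^2}.$$

Hence $(\mu-1)/f(k_0)=\bar\rho(\mu)$. This proves (9), with equality for constant $N$.

If $N$ is not constant, $H$ is bounded away from $f(k_0)/(\mu-1)$. Near $k_0$ this follows from continuity and strictness in (A9). Elsewhere it follows because $k_0$ is the only maximizer of $f$ on $[0,1]$. $\square$

### A.4 Proof of Theorem 3

If $\rho=0$, then $x=0$ and there is nothing to prove. Assume $\rho>0$. Coordinates with $\rho_l=0$ have $x_l=0$ and are omitted from the sums below.

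**Part (a).** By (A3), $x_l-d_l=-x_l/(\rho_lk)$. The equation $\theta v_w=v_b$ therefore reads

$$\theta(1+|x|^2)=\tau+\frac1{k^2}\sum_l\frac{x_l^2}{\rho_l}. \tag{A10}$$

Since $\tau\ge0$ and $\theta k^2\le\gamma$, we obtain

$$\sum_l\Big(\frac1{\gamma\rho_l}-1\Big)x_l^2\le1 .$$

On this ellipsoid the maximum of $(\sum_l\tilde a_lx_l)^2$ is $\sum_l\tilde a_l^2\{(1-\gamma\rho_l)^{-1}-1\}$. Taking $\tilde a=OS_w^{-1/2}a$ gives (11).

Now let $\rho\le\rho^*$, so that $\gamma\rho<1$ by (A8). Take any $x$ in the ellipsoid and any $\theta$ with $\theta k^2=\gamma$. Define $d$ by (A3) and $\tau$ by (A10). Then $\tau\ge0$, and $\theta$ solves (7). By Theorem 2(a) it is the only solution. So every point of the ellipsoid is attained.

**Part (b): reduction to one family.** Put $\phi_n(\theta)=n^{-1}\log(1+n\theta)$. By Lemma 1, $0<\phi'\le\phi_n'$ when $\mu\ge n$.

Let $x^*\ne0$ minimize (A2). Set $t_0=|x^*|$, $\theta^*=v_b(x^*)/(1+t_0^2)$, and

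$$\tilde d=t_0+\sqrt{v_b(x^*)/\rho},\qquad \tilde\ell(t)=\log(1+t^2)+\phi_n\Big(\frac{\rho(t-\tilde d)^2}{1+t^2}\Big).$$

The function $\tilde\ell$ is the criterion (A2) for equal sizes $n$, with $q=1$ and $\tau=0$.

Let $|t|<t_0$, and put $\theta_t=v_b(tx^*/t_0)/(1+t^2)$. By (5), $\sqrt{v_b}$ is $\sqrt\rho$-Lipschitz in $x$. Hence

$$\frac{\rho(t-\tilde d)^2}{1+t^2}\ge\theta_t .$$

Optimality of $x^*$ gives

$$\phi(\theta_t)-\phi(\theta^*)\ge\log\frac{1+t_0^2}{1+t^2}>0 .$$

So $\theta_t>\theta^*$, and the last display remains true with $\phi_n$ in place of $\phi$. It follows that $\tilde\ell(t)\ge\tilde\ell(t_0)$.

Thus $\tilde\ell$ has a minimizer of absolute value at least $t_0$. It suffices to maximize $x^2$ over the family with equal sizes $n$, $q=1$ and $\tau=0$. This family also occurs for any $q$, by taking $d_l=0$ for $l>1$. The argument used only that all eigenvalues are at most $\rho$, so the maximum is nondecreasing in $\rho$.

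**Part (b): the maximum in that family.** By (A10), every critical point of $L$ satisfies

$$\frac{x^2}{1+x^2}=\rho\theta k^2=g(k).$$

It remains to find which values of $k$ occur at global minimizers. If $\rho\le\bar\rho(n)$, part (a) shows that $k=1/2$ occurs.

Let $\rho>\bar\rho(n)$. By (A6) and (A9), $\psi=\psi_\rho$ has three strictly monotone pieces: decreasing, increasing and decreasing. The middle piece contains the point $\theta_0$ at which $k=k_0<1/2$.

The construction in A.3, with $\tau=0$, gives a value $\delta_0$ with minimizers $\theta_1<\theta_0<\theta_2$. A minimizer cannot have $\psi'>0$, so these lie in the first and third pieces. Put $k_+=k(\theta_1)$ and $k_-=k(\theta_2)$.

By (A4), increasing $\delta$ adds a strictly decreasing function of $\theta$ to $L$. The comparison principle then has two consequences.

- For $0<\delta<\delta_0$, the minimizer is the unique root of $\psi=1/\delta$ in $(0,\theta_1)$.
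- For $\delta>\delta_0$, the minimizer is the unique root in $(\theta_2,\infty)$.

As $\delta$ ranges over $(0,\infty)$, the attained values of $k$ are therefore $(0,k_-]\cup[k_+,1)$.

At $\delta_0$, equation (A3) shows that $|x|$ is larger at $k_+$ than at $k_-$. Hence $g(k_-)<g(k_+)$. Since $k_-<1/2$, the maximum of $g$ over the attained values is $g(\max(1/2,k_+))$. This proves (12) and its sharpness.

We still have to identify $k_\pm$. At a critical point, the two expressions in (10) equal $(n-1)\delta$ and $(n-1)e^{nL}$. So $(k_-,k_+)$ satisfies the stated equations.

Conversely, any solution of those equations gives two critical points with the same $\delta$ and the same value of $L$. Rolle's theorem supplies a third between them. There is then one critical point inside each monotone piece of $\psi$, and $L'$ has signs $-,+,-,+$. The outer two points are both global minimizers, which forces $\delta=\delta_0$. The pair is therefore unique.

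**Part (c): upper bound.** Take a minimizer $x>0$ in the extremal family, and put $w=1+x^2$. Then $\sqrt\rho\,d=\sqrt{\theta w}+\sqrt{\rho(w-1)}$. Comparing the criterion at $x$ with its value at $0$ gives

$$w^n(1+n\theta)\le1+n\big\{\sqrt{\theta w}+\sqrt{\rho(w-1)}\big\}^2 .$$

With $z=\sqrt{n\theta}$, this is

$$(w^n-w)z^2-2z\sqrt{n\rho w(w-1)}+w^n-1-n\rho(w-1)\le0 .$$

The discriminant in $z$ must be nonnegative. This gives the first inequality in

$$\rho\ge\frac{w^n-1}{n(w-1)}(1-w^{1-n})\ge w^{(n-1)/2}(1-w^{1-n})\ge w^{(n-1)/2}-1 .$$

The second is the arithmetic–geometric mean inequality. The upper bound follows.

**Part (c): lower bound.** Write $\Lambda=(n-1)\log\{1+\Gamma_n(\rho)\}$. For $\rho\le2<\bar\rho(n)$, the explicit formula gives $\Lambda\ge\rho/4$. By monotonicity, $\Lambda\ge\min(\rho,2)/4$ for all $\rho$. This is at least $\frac18\log(1+\rho)$ when $\rho\le32$.

For $\rho>32$, choose $d>0$ with $(1+d^2)^{n-1}=\rho/4$. For every $x\le d/2$,

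$$e^{\ell(x)}\ge1+n\rho d^2/4=1+nd^2(1+d^2)^{n-1}>(1+d^2)^n=e^{\ell(d)} .$$

Every minimizer thus exceeds $d/2$. Since $1+d^2/4\ge(1+d^2)^{1/4}$, we obtain

$$\Lambda\ge\tfrac14\log(\rho/4)\ge\tfrac18\log(1+\rho).\qquad\square$$

### A.5 Proof of Theorem 4

Diagonalizing $MZZ'M$ on the range of $M$ gives

$$Q(\theta)=z_0+\sum_{l=1}^r\frac{z_l}{1+\lambda_l\theta}.$$

As the outcome varies, $z_0=Q(\infty)$ and $z_1,\dots,z_r$ take arbitrary nonnegative values.

Up to an additive constant and a positive factor, both criteria have the form

$$\log Q(\theta)+\frac1\nu\sum_{s=1}^S\log(1+a_s\theta),\qquad S<\nu .$$

For ML, the $a_s$ are the cluster sizes and $\nu=n_+$. REML is the likelihood of $MY$ [13], so there the $a_s$ are the $\lambda_l$ and $\nu=n_+-p$.

Put

$$\tilde A(\theta)=\frac1\nu\sum_s\frac1{\theta+1/a_s},\qquad c(\theta)=\frac1{\tilde A(\theta)}-\theta .$$

A harmonic mean of positive affine functions is concave, so $c$ is concave. Also $c(\theta)/\theta\to\nu/S-1>0$, so $c'>0$.

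The derivative of the criterion, multiplied by $Q/\tilde A$, is

$$z_0-\sum_lz_l\,\zeta_{\lambda_l}(\theta),\qquad \zeta_\lambda=\frac{\lambda c-1}{(1+\lambda\theta)^2}. \tag{A11}$$

Each $\zeta_\lambda$ is positive for large $\theta$ and tends to zero. Its derivative has the sign of

$$P_\lambda=2+c'-\lambda(2c-\theta c').$$

This function is strictly decreasing, because $P_\lambda'=(1+\lambda\theta)c''-\lambda c'<0$. Its initial value is

$$P_\lambda(0)=c(0)\Big\{\frac{\sum a_s}{\nu}+\frac{\sum a_s^2}{\sum a_s}-2\lambda\Big\}.$$

The condition in the theorem is exactly $P_{\lambda_1}(0)\le0$.

Suppose the condition holds. Then every $\zeta_{\lambda_l}$ is strictly decreasing. So (A11) is either constant or strictly increasing, with limit $z_0>0$. The criterion has exactly one local minimum.

Suppose the condition fails. Then $\zeta_{\lambda_1}$ rises to a positive maximum and afterwards decreases to zero. Take $z_1=1$ and $z_l=0$ for $l>1$. Choose $z_0$ strictly between $\max\{0,\zeta_{\lambda_1}(0)\}$ and that maximum. Then (A11) has signs $+,-,+$, so the criterion has one local minimum at $0$ and another in the interior. $\square$
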